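# A Polynomial Gap between Scalar and Vector Linear Index Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear index code is called scalar if every message is a single field element, and vector if the messages are blocks. We study how much shorter, per message symbol, a vector code can be. To the best of our knowledge, the largest ratio known so far is logarithmic in the number of receivers $N$.

We show that the ratio can be $N^{1/2-o(1)}$. For every prime power $q$ we find instances with symmetric side information that have a vector linear code of rate $N^{o(1)}$ over $\mathbb F_q$, although every scalar linear code, over any field, has length at least $N^{1/2-o(1)}$.

The instances are induced subgraphs of powers of a $q$-Kneser-type graph. The main step is a direct-product theorem for the minrank of this graph. It also shows that the regularized Haemers bound can be exponentially larger than the fractional Haemers bound.

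## I. Introduction

Index coding [5], [7] is the special case of network coding in which a single broadcast link does all the coding. A sender holds $N$ messages, and each of $N$ receivers wants one of them and already knows some of the others. We consider symmetric side information, and describe an instance by its *conflict graph* $G$. The receivers are the vertices, and two receivers are adjacent if they do not know each other's messages.

In a *scalar* linear code each message is one element of a field $\mathbb F$. The shortest such code has length $\operatorname{mr}_{\mathbb F}(G)$, the minrank of the complement of $G$ [5], a parameter introduced by Haemers [14] to bound the Shannon capacity. We write $\operatorname{mr}(G)$ for its minimum over all fields. In a *vector* linear code each message is a block of $\tau$ symbols, and the *rate* is the number of transmitted symbols divided by $\tau$. The infimum $\operatorname{vr}_q(G)$ of the rates over $\mathbb F_q$ is the fractional Haemers bound of the complement [8], [10]. We define

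$$\operatorname{gap}_q(G)\triangleq \frac{\operatorname{mr}(G)}{\operatorname{vr}_q(G)},$$

and ask how large it can be.

Block coding is known to help. Examples were obtained from matroids in [13], and an unbounded advantage was shown in [3]. For Kneser graphs, the topological bounds of [1], [15] give instances with rate $3$ and minrank $\Omega(\log N)$. We know of no larger gap. Moreover, time sharing between colorings cannot give a larger one, since $\chi(G)\le(1+\ln N)\chi_f(G)$ [16].

Polynomial gaps are known for other pairs of code classes. Lubetzky and Stav [17] found instances with minrank at least $\sqrt N$ over every field and a code of length $N^{\varepsilon}$. That code is nonlinear, as it combines two characteristics. Vector linear codes were polynomially separated from nonlinear ones in [9]. Neither result compares vector and scalar linear codes.

Our starting point is an idea of Cai, Chrisnata, Etzion, Schwartz, and Wachter-Zeh [11], who compared the *alphabet sizes* of scalar and vector solutions to multicast networks. They identified vector solutions with homomorphisms to a $q$-Kneser graph, and then used that graph itself as the instance. The identity map is then a vector solution, and only the scalar lower bound needs work. We apply this idea to the *rate* of index codes. A single Kneser-type graph is too large to give a polynomial gap, so we take powers of it and then pass to induced subgraphs.

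We obtain two results. First, we give explicit graphs $\mathcal K$ for which

$$\operatorname{vr}_q(\mathcal K^m)\le(16\lambda)^m,\qquad \operatorname{mr}(\mathcal K^m)\ge\left(\frac{2^\lambda}{2^{11}\lambda^3}\right)^m$$

for all $m$, where $\lambda\ge40$ is a parameter. Second, we deduce that there are graphs $G_N$ on $N$ vertices with

$$\operatorname{vr}_q(G_N)\le N^{o(1)},\qquad \operatorname{mr}(G_N)\ge N^{1/2-o(1)}.$$

Thus the gap is polynomial in the worst case, and a separation like that of [17] is already attained by linear codes over one field. We do not determine the optimal exponent, which lies between $1/2$ and $1$. All the proofs are self-contained.

Section II fixes the notation. Section III defines the Kneser instances and studies their cliques. Section IV proves the lower bound on scalar codes, and Section V reduces the number of receivers. Section VI contains a discussion and open problems.

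## II. Preliminaries

Logarithms are to base $2$. We write $[n]=\{1,\dots,n\}$ and $(a,b]=\{a+1,\dots,b\}$. The *density* of a subset of a finite set is its relative size. Adjacency is denoted by $\sim$, and $G\to H$ means that there is a homomorphism from $G$ to $H$.

The *power* $G^m$ has as vertices the $m$-tuples of vertices of $G$. Two tuples are adjacent if they are adjacent in at least one coordinate. The complement of $G^m$ is the $m$th strong power of the complement of $G$.

**Definition 1.** A *linear index code* for $G$ over $\mathbb F$, with *block length* $\tau$ and *length* $\ell$, consists of matrices $E_v\in\mathbb F^{\ell\times\tau}$ and $F_v\in\mathbb F^{\tau\times\ell}$, for $v\in V(G)$, such that

$$F_vE_v=I_\tau,\qquad F_vE_{v'}=0\quad\text{whenever } v\sim v'.$$

The sender broadcasts $\sum_vE_vx_v$. Receiver $v$ subtracts the messages it knows and applies $F_v$. Every linear encoding from which all the receivers can decode is of this form.

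A matrix $M$ with rows and columns indexed by $V(G)$ *fits* $G$ if its diagonal entries are nonzero and $M(v,v')=0$ whenever $v\sim v'$. By rank factorization, $\operatorname{mr}_{\mathbb F}(G)$ is the least rank of a matrix over $\mathbb F$ that fits $G$. Keeping only the first $\tau'\le\tau$ columns of each $E_v$ and rows of each $F_v$ gives a code of the same length with block length $\tau'$. In particular, every linear index code, of any block length, satisfies

$$\ell\ge\operatorname{mr}(G).\tag{1}$$

**Definition 2.** The vertices of $\mathcal K_{\mathbb F}(n,t)$ are the idempotent matrices $P\in\mathbb F^{n\times n}$ of rank $t$. Two vertices are adjacent if $PP'=P'P=0$. For $\mathbb F=\mathbb F_q$ we write $\mathcal K_q(n,t)$.

Sending $P$ to its image is a homomorphism from $\mathcal K_q(n,t)$ to the $q$-Kneser graph $qK_{n:t}$. The next lemma is the index-coding counterpart of the characterization in [11]. It is known in equivalent forms [10], [19].

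**Lemma 3.** *A graph $G$ has a linear index code over $\mathbb F$ with block length $\tau$ and length $\ell$ if and only if $G\to\mathcal K_{\mathbb F}(\ell,\tau)$.*

*Proof:* Given a code, map $v$ to $E_vF_v$. Conversely, given a homomorphism $v\mapsto P_v$, write $P_v=E_vF_v$ with $F_vE_v=I_\tau$. If $v\sim v'$, then $F_vE_{v'}=F_vP_vP_{v'}E_{v'}=0$. ∎

## III. Kneser Instances

**Construction 1.** Let $q$ be a prime power and let $\lambda\ge40$ be an integer. Set

$$t=2^\lambda,\qquad n=16\lambda t,\qquad \mathcal K=\mathcal K_q(n,t).$$

For $m\ge1$, the *Kneser instance* is the conflict graph $\mathcal K^m$. □

The group $\mathrm{GL}_n(\mathbb F_q)^m$ acts on $\mathcal K^m$ by coordinate-wise conjugation. This action preserves adjacency and is transitive on the vertices. As in [11], the vector code is immediate.

**Lemma 4.** *The graph $\mathcal K^m$ has a linear index code over $\mathbb F_q$ with block length $t^m$ and length $n^m$. Hence $\operatorname{vr}_q(\mathcal K^m)\le(16\lambda)^m$.*

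*Proof:* The map $(P_1,\dots,P_m)\mapsto P_1\otimes\dots\otimes P_m$ is a homomorphism to $\mathcal K_q(n^m,t^m)$. Now apply Lemma 3. ∎

The lower bound rests on a property of idempotents of small rank: even very sparse sets of them contain large cliques. Sets of coordinate projections, which form the ordinary Kneser graph, have no such property. The proof is the usual mixing argument for orthogonality graphs over finite fields (see, e.g., [4]).

**Lemma 5.** *Let $e\ge1$ and $d\ge16e^2$, and put $W=\lfloor d/(16e^2)\rfloor$. Every set of vertices of $\mathcal K_q(d,e)$ of density at least $2^{-d/8}$ contains a clique of size $W$.*

*Proof:* Let $\mathcal X=\mathbb F_q^{d\times e}\times\mathbb F_q^{e\times d}$. Every vertex equals $XY$ for the same number of pairs $(X,Y)\in\mathcal X$ with $YX=I_e$. A random $X$ has full rank with probability at least $1/2$, so these pairs have density at least $q^{-e^2}/2$ in $\mathcal X$. The given set therefore lifts to a set $\mathcal A_0\subseteq\mathcal X$ of density at least $q^{-d/8-2e^2}$.

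Call $z=(X,Y)$ and $z'=(X',Y')$ *related* if $YX'=0$ and $Y'X=0$. Related elements of $\mathcal A_0$ give adjacent vertices. For a nontrivial additive character $\chi$, the indicator of being related is

$$q^{-2e^2}\sum_{A,B\in\mathbb F_q^{e\times e}}\chi\big(\operatorname{tr}(AYX')+\operatorname{tr}(BY'X)\big).$$

The argument of $\chi$ is a bilinear form $b(z,z')$ of rank $d(\operatorname{rank}A+\operatorname{rank}B)$, which is at least $d$ unless $A=B=0$. For such a form and a set $\mathcal A\subseteq\mathcal X$ of density $\alpha$, the Cauchy–Schwarz inequality and Parseval's identity give

$$\left|\mathbb E_{z,z'}\,1_{\mathcal A}(z)1_{\mathcal A}(z')\chi(b(z,z'))\right|\le q^{-d/2}\alpha .$$

Hence the related pairs in $\mathcal A\times\mathcal A$ have density at least $q^{-2e^2}\alpha^2-q^{-d/2}\alpha$ in $\mathcal X\times\mathcal X$. If $\alpha\ge q^{3e^2-d/2}$, it follows that some $z\in\mathcal A$ is related to a subset of $\mathcal A$ of density at least

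$$q^{-2e^2}\alpha-q^{-d/2}\ge q^{-3e^2}\alpha .$$

Starting from $\mathcal A_0$, we repeatedly choose such an element and pass to the subset related to it. We can do so $W$ times, because $d/8+2e^2+3e^2W\le d/2$. The chosen elements give the clique. ∎

We now extend this property to powers.

**Lemma 6.** *In the setting of Lemma 5, assume $d\ge64$ and put $\gamma=d/(8\log d)$. Every set of vertices of $\mathcal K_q(d,e)^k$ of density $\eta$ contains a clique of size at least $(W/2)^k\eta^{1/\gamma}$.*

*Proof:* Let $f\ge0$ be a function on the vertices of $\mathcal K_q(d,e)$, and let $\omega$ be the largest $f$-weight of a clique. Then $f\le\omega$ everywhere. The set where $f>\omega/W$ contains no clique of size $W$, so its density is less than $2^{-d/8}\le W^{-\gamma}$. Thus $\mathbb Ef^\gamma\le2(\omega/W)^\gamma$. Since $\gamma\ge1$,

$$\omega\ge\frac W2\,(\mathbb Ef^\gamma)^{1/\gamma}.\tag{2}$$

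We proceed by induction on $k$, the case $k=0$ being trivial. For a vertex $Q$, consider the slice of the given set in which the first coordinate is $Q$. Let $\eta_Q$ be its density and $f(Q)$ its clique number. By induction, $f(Q)\ge(W/2)^{k-1}\eta_Q^{1/\gamma}$.

The union of cliques taken from the slices of pairwise adjacent vertices is a clique. The set therefore contains a clique of size $\omega$, and the claim follows from (2) and $\mathbb E\eta_Q=\eta$. ∎

## IV. Scalar Codes for Kneser Instances

Throughout this section, $M$ is a matrix of rank $r$, over an arbitrary field, that fits $\mathcal K^m$. We first show that a typical row of $M$ has a nonzero entry in a column that barely overlaps it. We then vary the overlap over a clique, and obtain a large diagonal submatrix.

For $J\subseteq[n]$, let $D_J$ be the diagonal matrix with ones in the positions of $J$ and zeros elsewhere. A *tuple* is a sequence $S=(S_1,\dots,S_m)$ of $t$-subsets of $[n]$. For $g=(g_1,\dots,g_m)\in\mathrm{GL}_n(\mathbb F_q)^m$ and tuples $S,T$, we define

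$$g(S)\triangleq\big(g_iD_{S_i}g_i^{-1}\big)_{i\in[m]},\qquad M_g(S,T)\triangleq M(g(S),g(T)),$$

$$|S\cap T|\triangleq\sum_{i=1}^m|S_i\cap T_i|.$$

Let $S^\circ=([t],\dots,[t])$.

**Lemma 7.** *Assume $r\le n^m$, and choose $g$ uniformly at random. With probability at least $1/2$, there is a tuple $T$ such that $T_i\subseteq[n/2]$ for all $i$, and*

$$|S^\circ\cap T|<8\lambda m,\qquad M_g(S^\circ,T)\ne0 .$$

*Proof:* Let $L\le\lambda$ be the integer with $4\lambda\le t2^{-L}<8\lambda$. For $0\le j\le L$, put $a_j=t+7tj$ and $s_j=mt2^{-j}$. Let $\mathcal E_j$ be the event that some tuple $T$ satisfies

$$T_i\subseteq[a_j]\ \text{ for all } i,\qquad |S^\circ\cap T|\le s_j,\qquad M_g(S^\circ,T)\ne0 .$$

The event $\mathcal E_0$ always holds, since the diagonal of $M$ is nonzero. Since $a_L\le n/2$, it suffices to show that $\Pr[\mathcal E_L]\ge1/2$.

Fix $j<L$, and set

$$s=s_{j+1},\qquad \Omega=(t,a_j],\qquad B=[t]\cup(a_j,a_{j+1}].$$

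Then $|B|=8t$. Let $\mathcal S$ be the set of tuples with all their components in $B$. Call $S\in\mathcal S$ *bad* for $g$ if both of the following hold.

1. Some tuple $T$, called a *witness*, has $T_i\subseteq S_i\cup\Omega$ for all $i$, $|S\cap T|\le2s$, and $M_g(S,T)\ne0$.
2. Every tuple $T$ with all $T_i\subseteq B\cup\Omega$ and $|S\cap T|\le s$ has $M_g(S,T)=0$.

The tuple $S^\circ$ is bad exactly when $\mathcal E_j\setminus\mathcal E_{j+1}$ occurs. The distribution of $g$ is unchanged if each $g_i$ is multiplied on the right by the matrix of a permutation of $B$. Hence all the members of $\mathcal S$ are bad with the same probability.

Now fix $g$. Choose a bad tuple $S^1$ with a witness $T^1$, and discard every $S\in\mathcal S$ with $|S\cap T^1|>s$. By condition 2, this discards $S^1$, and every remaining bad tuple $S$ has $M_g(S,T^1)=0$. Repeat the step until no bad tuple remains. The chosen tuples and their witnesses index a triangular submatrix of $M$ with nonzero diagonal, so there are at most $r$ steps.

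The components of a witness have, in total, at most $2s$ elements in $B$. A random $S\in\mathcal S$ contains any given $u$ of these elements, in their respective components, with probability at most $8^{-u}$. Each step therefore discards at most a fraction $2^{2s}8^{-s}=2^{-s}$ of $\mathcal S$. Averaging over $g$, we get

$$\Pr[\mathcal E_j\setminus\mathcal E_{j+1}]\le r2^{-s_{j+1}}.$$

Finally, $r\le n^m\le t^{2m}=2^{2\lambda m}$ and $s_{j+1}\ge4\lambda m$. Summing over $j<L$ shows that $\mathcal E_L$ fails with probability at most $\lambda2^{-2\lambda m}\le1/2$. ∎

We can now prove the direct-product theorem.

**Theorem 8.** *For every prime power $q$, every $\lambda\ge40$, and every $m\ge1$,*

$$\operatorname{mr}(\mathcal K^m)\ge\left(\frac{t}{2^{11}\lambda^3}\right)^m .$$

*Proof:* We may assume $r\le n^m$. Put $e=8\lambda^2\le t$ and $\Omega=(t,n/2]$.

A tuple $T$ as in Lemma 7 has $|T_i\cap[t]|>e$ for fewer than $m/\lambda$ indices $i$. For each of the other indices, $T_i\cap[t]$ lies in some $e$-subset of $[t]$. There are at most $2^mt^{em}$ ways to choose these indices and subsets. Hence there are a set $I\subseteq[m]$ of size $k\ge m-m/\lambda$, and $e$-subsets $K_i\subseteq[t]$ for $i\in I$, such that the event

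$$\exists\,T:\quad M_g(S^\circ,T)\ne0\quad\text{and}\quad T_i\subseteq K_i\cup\Omega\ \text{ for all } i\in I\tag{3}$$

has probability at least $\eta\triangleq2^{-m-1}t^{-em}$.

For $i\in I$, let $J_i=K_i\cup(n/2,n]$, a set of size $d=n/2+e$. Let $h_i$ be a uniformly random invertible matrix on the coordinates in $J_i$, extended by the identity on the other coordinates. For $i\notin I$, let $h_i$ be the identity. If $g$ is uniform, then so is $gh$. We can therefore fix $g$ so that (3) holds for $gh$ with probability at least $\eta$ over $h$.

The matrices $Q_i=h_iD_{K_i}h_i^{-1}$, $i\in I$, are independent and uniformly distributed idempotents of rank $e$ supported on $J_i\times J_i$. We view $Q=(Q_i)_{i\in I}$ as a vertex of $\mathcal K_q(d,e)^k$. Let $\mathcal A$ be the set of vertices that arise from some $h$ for which (3) holds. Its density is at least $\eta$.

For each $Q\in\mathcal A$, fix one such $h$ and a corresponding $T$, and put

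$$v(Q)=(gh)(S^\circ),\qquad v'(Q)=(gh)(T).$$

Then $M(v(Q),v'(Q))\ne0$. For $i\in I$, the $i$th coordinates of these two vertices are

$$v(Q)_i=g_i\big(Q_i+D_{[t]\setminus K_i}\big)g_i^{-1},\qquad v'(Q)_i=g_i\big(Q_i'+D_{T_i\cap\Omega}\big)g_i^{-1},$$

where $Q_i'=h_iD_{T_i\cap K_i}h_i^{-1}$ satisfies $Q_i'=Q_iQ_i'Q_i$.

Suppose that $Q,\tilde Q\in\mathcal A$ are adjacent, say $Q_i\tilde Q_i=\tilde Q_iQ_i=0$. Then $Q_i\tilde Q_i'=\tilde Q_i'Q_i=0$. The sets $J_i$, $[t]\setminus K_i$, and $\Omega$ are pairwise disjoint, so $v(Q)_i$ and $v'(\tilde Q)_i$ are adjacent in $\mathcal K$. Hence $M(v(Q),v'(\tilde Q))=0$.

Every clique in $\mathcal A$ thus gives a diagonal submatrix of $M$ with nonzero diagonal. By Lemma 6,

$$r\ge(W/2)^k\eta^{1/\gamma}.$$

It remains to estimate the two factors. We have $n/2\le d\le n\le t^2$ and $t\ge2^9\lambda^3$. Hence Lemma 6 does apply, and

$$\frac W2\ge\frac n{128e^2}=\frac t{2^9\lambda^3}\ge1,\qquad \gamma\ge\frac{n}{32\lambda}=\frac t2 .$$

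Since $k\ge m-m/\lambda$ and $t^{1/\lambda}=2$, we get $(W/2)^k\ge\big(t/(2^{10}\lambda^3)\big)^m$. Also, $\log(1/\eta)\le(2+8\lambda^3)m\le\gamma m$, so $\eta^{1/\gamma}\ge2^{-m}$. The theorem follows. ∎

For a fixed $\lambda$, this already gives an explicit polynomial gap.

**Corollary 9.** *For every prime power $q$ there is a $\delta>0$ such that the Kneser instances with $\lambda=40$ satisfy*

$$\operatorname{gap}_q(\mathcal K^m)\ge|V(\mathcal K^m)|^{\delta}\quad\text{for all } m\ge1.$$

*Proof:* By Lemma 4 and Theorem 8, the gap is at least $\big(2^\lambda/(2^{15}\lambda^4)\big)^m\ge2^m$. The number of vertices is $|V(\mathcal K)|^m$. ∎

## V. Instances with Few Receivers

The exponent in Corollary 9 is very small, because $\mathcal K$ has many vertices. We now show that a small random induced subgraph of $\mathcal K^m$ essentially retains the lower bound. Sampling from a graph power is a technique that goes back to [6].

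Throughout this section we write

$$V=V(\mathcal K^m),\qquad \kappa=|V(\mathcal K)|,\qquad \rho=\left(\frac{t}{2^{11}\lambda^3}\right)^m,\qquad w=\lfloor\log|V|\rfloor+1 .$$

Note that $t\le\kappa\le q^{n^2}$. For $A\subseteq V$, we use $\operatorname{mr}(A)$ for the value of $\operatorname{mr}$ on the induced subgraph.

**Lemma 10.** *If $A\subseteq V$ has density at least $1/2$, then $\operatorname{mr}(A)\ge\rho/w$.*

*Proof:* Take $w$ independent random translates of $A$ under the transitive group $\mathrm{GL}_n(\mathbb F_q)^m$. A given vertex is uncovered with probability at most $2^{-w}<1/|V|$, so some $w$ translates cover $V$.

Partition $V$ into subsets of these translates. Each part is fitted by a principal submatrix of an optimal matrix for $A$. The resulting block-diagonal matrix fits $\mathcal K^m$, so $\rho\le w\operatorname{mr}(A)$ by Theorem 8. ∎

To treat all fields at once, we count zero patterns, as was done for minrank in [2]. The next lemma is a version of Nelson's bound [18], which builds on [20]. We include the short proof.

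**Lemma 11.** *Let $f_1,\dots,f_p\in\mathbb Z[y_1,\dots,y_\nu]$ have degree at most $\Delta$. Suppose that the absolute values of the coefficients of each $f_i$ sum to at most $\Lambda$, where $\Lambda\ge1$. Let $z$ be the number of distinct sets $\{i:f_i(y)\ne0\}$, where $y$ ranges over $\mathbb F^\nu$ and $\mathbb F$ over all fields. Then*

$$z\le(p\Delta+1)^{2\nu}(2+p\log\Lambda)^2 .$$

*Proof:* Let the sets be $Z_1,\dots,Z_z$, and put $\phi_j=\prod_{i\in Z_j}f_i$. We claim that the $2^z$ subset sums of the $\phi_j$ are distinct. Otherwise, the $\phi_j$ satisfy a nonempty linear relation with coefficients $\pm1$. Choose $j$ in this relation with $Z_j$ inclusion-minimal, and evaluate at a point that realizes $Z_j$. Every term except $\pm\phi_j$ vanishes, which is a contradiction.

The subset sums are supported on a common set of at most $b=(p\Delta+1)^\nu$ monomials, and their coefficients are at most $z\Lambda^p$ in absolute value. Thus $2^z\le(3z\Lambda^p)^b$. Using $\log(3z)\le2\sqrt z$, we obtain $\sqrt z\le b(2+p\log\Lambda)$. ∎

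We next show that the sets of small minrank are contained in a small family of such sets. As in the arguments of [10], [12], we replace a group of vectors by the subspace that it spans.

**Lemma 12.** *There is an absolute constant $c$ with the following property. For $1\le r\le|V|$, there is a family $\mathcal F$ of subsets of $V$ such that:*

1. *$\log|\mathcal F|\le c\,m^3r^2\kappa\log\kappa$.*
2. *Every $A\in\mathcal F$ has $\operatorname{mr}(A)\le r$.*
3. *Every $A\subseteq V$ with $\operatorname{mr}(A)\le r$ is contained in a member of $\mathcal F$.*

*Proof:* Suppose $\operatorname{mr}(A)\le r$. After extending the field, we may assume that this is attained over an infinite field $\mathbb F$. Write a fitting matrix as $M(v,v')=\langle y_v,x_{v'}\rangle$ with $x_v,y_v\in\mathbb F^r$. For $i\in[m]$ and $P\in V(\mathcal K)$, define

$$X_{i,P}=\operatorname{span}\{x_v:v\in A,\ v_i=P\},\qquad Y_{i,P}=\operatorname{span}\{y_v:v\in A,\ v_i=P\}.$$

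Then $Y_{i,P}\perp X_{i,P'}$ whenever $P\sim P'$.

Let $\hat A$ be the set of all $v\in V$ for which $\bigcap_iX_{i,v_i}$ is not orthogonal to $\bigcap_iY_{i,v_i}$. Clearly $A\subseteq\hat A$. For each $v\in\hat A$, choose a non-orthogonal pair of vectors from these two intersections. The inner products of the chosen vectors form a matrix of rank at most $r$ that fits $\hat A$. We let $\mathcal F$ consist of all the sets $\hat A$, and it remains to count them.

Write $X_{i,P}=\ker B_{i,P}$ and $Y_{i,P}=\ker C_{i,P}$, using $r\times r$ matrices. Let $B_v$ and $C_v$ be the $mr\times r$ matrices obtained by stacking the $B_{i,v_i}$ and the $C_{i,v_i}$, respectively. Then $v\in\hat A$ if and only if $\ker B_v\not\subseteq\operatorname{im}C_v^{\mathsf T}$, that is,

$$r-\operatorname{rank}B_v>\operatorname{rank}C_v-\operatorname{rank}\big(B_vC_v^{\mathsf T}\big).$$

Thus $\hat A$ is determined by the ranks of $3|V|$ matrices, which we pad with zeros to size $mr\times mr$.

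Since $\mathbb F$ is infinite, there are $mr\times mr$ matrices $R$ and $R'$ with the following property. For each of these $3|V|$ matrices $H$, the rank of $H$ is the largest order of a nonzero leading principal minor of $RHR'$ (or $0$ if there is none). Indeed, for each $H$ this requires only that one nonzero polynomial in $R$ and $R'$ does not vanish.

These minors are fixed integer polynomials in the entries of $B_{i,P}$, $C_{i,P}$, $R$, and $R'$, and their zero pattern determines $\hat A$. They satisfy the hypotheses of Lemma 11 with

$$p=3mr|V|,\qquad \nu=2m\kappa r^2+2m^2r^2,\qquad \Delta=4mr,\qquad \Lambda=(mr)^{4mr}.$$

Since $m,r\le|V|$, we get $\log|\mathcal F|=O(\nu\log|V|)=O(m^3r^2\kappa\log\kappa)$. ∎

We are now ready for the main result.

**Theorem 13.** *Fix a prime power $q$. For all large $N$, there are a conflict graph $G_N$ on $N$ vertices and an integer $\tau_N=N^{1/2-o(1)}$ such that:*

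1. *$G_N$ has a linear index code over $\mathbb F_q$ with block length $\tau_N$ and rate $N^{o(1)}$.*
2. *Every scalar linear index code for $G_N$, over any field, has length at least $N^{1/2-o(1)}$.*

*In particular, $\operatorname{gap}_q(G_N)\ge N^{1/2-o(1)}$.*

*Proof:* Choose the largest $\lambda$ for which $n=16\lambda2^\lambda\le(\log N)^{1/3}$. Then $\lambda\to\infty$ and $\kappa\le q^{n^2}=N^{o(1)}$. Next choose the largest $m$ for which

$$c\,m^3t^{2m}\kappa\log\kappa<N .$$

Then $m=O(\log N)$, and the maximality of $m$ gives $t^m=N^{1/2-o(1)}$. Since $\log\lambda=o(\log t)$ and $w=(\log N)^{O(1)}$, we also have

$$(16\lambda)^m=N^{o(1)},\qquad \rho/w=N^{1/2-o(1)}.$$

Let $r=\lceil\rho/w\rceil-1$, so that $1\le r\le t^m\le|V|$. The family $\mathcal F$ of Lemma 12 has fewer than $2^N$ members. Each of them has density less than $1/2$, by Lemma 10.

Choose $N$ vertices of $V$ independently and uniformly. The probability that they all lie in one member of $\mathcal F$ is at most $|\mathcal F|2^{-N}<1$. Hence there is a set $A$ of at most $N$ vertices that is contained in no member of $\mathcal F$. By Lemma 12,

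$$\operatorname{mr}(A)\ge r+1\ge\rho/w .$$

Let $G_N$ be the subgraph induced by $A$, padded with isolated vertices if needed. This proves the second claim. Since $G_N\to\mathcal K^m$, the first claim follows from Lemmas 3 and 4, with $\tau_N=t^m$. ∎

For these instances we in fact obtain the entire trade-off between block length and rate.

**Corollary 14.** *Uniformly for $1\le\tau\le\tau_N$, the optimal rate of a linear index code for $G_N$ over $\mathbb F_q$ with block length $\tau$ is $N^{1/2\pm o(1)}/\tau$. The lower bound holds over every field.*

*Proof:* The lower bound follows from (1) and Theorem 13. For the upper bound, the code of Theorem 13 has length $N^{1/2+o(1)}$, and its block length can be reduced to $\tau$ as described before (1). ∎

## VI. Conclusion

We have shown that vector linear index codes can be better than all scalar linear ones by a factor of $N^{1/2-o(1)}$. On our instances, delivering one symbol to each receiver costs almost as much as delivering $N^{1/2-o(1)}$ symbols to each. Polynomial block length is thus necessary for linear codes to come close to their optimal rate.

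It is instructive to compare minrank with the chromatic number. The limit of $\chi(G^m)^{1/m}$ is the fractional chromatic number, so taking powers removes the advantage of fractional colorings. The fractional Haemers bound is also multiplicative [10], and one might expect the same behavior. Theorem 8 shows otherwise. Over every field,

$$\lim_{m\to\infty}\operatorname{mr}_{\mathbb F}(\mathcal K^m)^{1/m}\ge\frac{2^\lambda}{2^{11}\lambda^3},\qquad\text{whereas}\qquad \operatorname{vr}_q(\mathcal K)\le16\lambda .$$

Hence, as an upper bound on the Shannon capacity, the fractional Haemers bound can be exponentially smaller than anything obtained by applying the Haemers bound to strong powers.

Several questions remain open. The first is whether the gap can reach $N^{1-o(1)}$. The square root in Theorem 13 comes from Lemma 12, where a subspace of $\mathbb F^r$ is described by about $r^2$ parameters. The second is to find explicit instances with a large exponent, since those of Corollary 9 have a very small one. Finally, our lower bound uses linearity, and we do not know whether nonlinear codes with one-bit messages must also be long on these instances.
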